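# Equivalence and gluing of algebraic quantum field theories and factorization algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that algebraic quantum field theories and time-orderable prefactorization algebras are equivalent once the time-slice axiom is imposed. The target may be any symmetric monoidal ∞-category, and no additivity assumption is needed. We also prove that arbitrary factorization algebras with values in a compactly generated ∞-category glue along open covers. Together, these results give a gluing theorem for Lorentzian algebraic quantum field theories that includes gauge theories.

## 1. Introduction

Anastopoulos and Benini [AB] showed that certain free algebraic quantum field theories (AQFTs) are recovered from any open cover by gluing theories, although not by gluing algebras. Benini, Grant-Stuart and Schenkel [BGS] constructed stacks of Lorentzian AQFTs containing the Klein–Gordon field, for ordinary target categories and relatively compact regions.

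One would like a local-to-global principle that also covers gauge theories, whose observables are cochain complexes up to quasi-isomorphism. Factorization algebras [CG] come with a local-to-global axiom, but two open problems prevented its use in AQFT. We solve both. Definitions are in Sections 2 and 6.

### The equivalence problem

The time-ordered products of an AQFT form a time-orderable prefactorization algebra (tPFA). This construction is restriction along a map of operads $\Phi:\mathsf{tP}\to\mathcal O$. Is it an equivalence on theories satisfying the time-slice axiom?

Examples were compared in [GR, BMS]. Benini, Perin and Schenkel [BPS] proved an equivalence for *additive* theories with values in an *ordinary* category. Benini, Carmona, Grant-Stuart and Schenkel [BCGS] studied cochain complexes and reduced a variant of the question to their Open Problem 5.6. The ∞-categorical equivalence is recorded as open in [ACP].

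Let $W$ be the class of Cauchy morphisms. A superscript $W$ denotes the algebras that invert them.

**Theorem A.** *For every symmetric monoidal ∞-category $\mathcal V$, the functor*
$$\Phi^*:\mathrm{Alg}_{\mathcal O}(\mathcal V)^W\longrightarrow \mathrm{Alg}_{\mathsf{tP}}(\mathcal V)^W$$
*is an equivalence. This holds over the category $\mathbf{Loc}$ of all globally hyperbolic spacetimes, and over the regions of any one spacetime. In both cases $\mathsf{tP}[W^{-1}]\to\mathcal O[W^{-1}]$ is an equivalence of ∞-operads.*

This is new even for vector spaces, since it removes additivity. Additivity is a condition on the underlying functor, so the ∞-categorical form of the theorem of [BPS] follows too.

The variant in [BCGS] allows only Cauchy or relatively compact embeddings. Section 5 shows that this variant is false, so the equivalence cannot be obtained by that route.

### The gluing problem

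Factorization algebras were known to glue when locally constant [Mat] or, more generally, constructible [KSW]. The general statement has been claimed in the literature, but [KSW] point out that it had no proof. Carmona and Švraka [CŠ] call it an important open problem.

**Theorem B.** *Let $X$ be a second countable, locally compact Hausdorff space of finite covering dimension, for example a manifold. Let $\mathcal V$ be presentably symmetric monoidal and compactly generated. Then $U\mapsto\mathrm{Fact}(U;\mathcal V)$ is a sheaf of ∞-categories on $X$. Without compact generation this can fail.*

Call a time-slice AQFT on a spacetime *factorizing* if its tPFA extends to a factorization algebra.

**Theorem C.** *Let $M$ be a spacetime and let $\mathcal V$ be presentably symmetric monoidal.*

1. *Factorizing AQFTs on $M$ are equivalent to factorization algebras on $M$ satisfying the time-slice axiom.*
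2. *A factorizing AQFT is recovered by gluing its restrictions to any cover of $M$ by regions.*
3. *If $\mathcal V$ is compactly generated, factorizing AQFTs form a sheaf of ∞-categories for such covers.*

Theorem C assumes neither linearity nor relative compactness. It applies in particular to the free gauge theories of [BMS]. We do not treat $*$-involutions.

## 2. Conventions

### Operads

Operads are coloured and symmetric, and are regarded as ∞-operads. Unless stated otherwise, $\mathcal V$ is presentably symmetric monoidal. Colimits are ∞-categorical.

The envelope $\mathrm{Env}(\mathcal P)$ of an operad has finite families of colours as objects. A morphism $(c_i)_{i\in I}\to(d_j)_{j\in J}$ is a map $f:I\to J$ together with operations $(c_i)_{i\in f^{-1}(j)}\to d_j$. A $\mathcal P$-algebra $F$ extends to a symmetric monoidal functor $F^\otimes:\mathrm{Env}(\mathcal P)\to\mathcal V$.

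Restriction along $\psi:\mathcal P\to\mathcal Q$ has a left adjoint, given by [HA, §3.1.3]
$$\psi_!F(d)\simeq\operatorname*{colim}_{x\in \mathrm{Env}(\mathcal P),\ \psi x\to d}F^\otimes(x).\tag{1}$$
The unit at $c$ is the structure map at $(c,\mathrm{id})$. If $\psi$ is a full inclusion, the unit is an equivalence, so $\psi_!$ is fully faithful.

### Spacetimes

A *spacetime* is an oriented, time-oriented, globally hyperbolic Lorentzian manifold of fixed dimension $m$, possibly disconnected or empty. A *region* is a causally convex open subset. Morphisms of $\mathbf{Loc}$ are isometric embeddings onto regions that preserve both orientations. A morphism is *Cauchy* if its image contains a Cauchy surface.

We use the following standard facts [BGP, Ger].

- Regions are spacetimes and form a basis of the topology.
- The causal relation is closed. The sets $J^\pm(S)$ are open for open $S$ and closed for compact $S$. For a Cauchy surface $\Sigma$, each $J^-(q)\cap J^+(\Sigma)$ is compact.
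- There is a *Cauchy time function* $t$. It is continuous, increases strictly along future-directed causal curves, and maps each inextendible causal curve onto $\mathbb R$.
- An inclusion of regions $U\subseteq V$ is Cauchy exactly when every inextendible timelike curve meeting $V$ also meets $U$. Indeed, a Cauchy surface of $U$ is then one of $V$. We allow continuous timelike curves.

Write $U\succ U'$ if $J^+(U)\cap U'=\emptyset$, or equivalently $J^+(U)\cap J^-(U')=\emptyset$. This relation is not transitive. Two sets are *causally disjoint* if it holds in both directions.

The *hull* $J^+(U)\cap J^-(U)$ of an open set is the smallest region containing it. Taking hulls preserves $\succ$.

### The two operads

A *sieve* of regions, or of open sets, is a family closed under passing to smaller ones. Our colours are either all spacetimes, or the members of a sieve of regions in a fixed spacetime. In the second case embeddings are inclusions.

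An operation $(M_i)_{i\in I}\to N$ of the AQFT operad $\mathcal O$ consists of embeddings, with images $U_i\subseteq N$, and a linear order on $I$. Orders are identified under swaps of adjacent causally disjoint entries [BSW].

Join $i\ne j$ by an edge when $U_i$ and $U_j$ are not causally disjoint. Two linear orders differ by such swaps exactly when they orient these edges in the same way. So **an operation is a family of embeddings with an acyclic orientation of this graph**. This is the familiar description of partially commutative words. We write $i\to j$ when $i$ precedes $j$.

In a composite operation, an edge within a block keeps its orientation. An edge between two blocks is oriented like the edge joining those blocks.

Call an edge $i\to j$ *good* if $U_i\succ U_j$, and *bad* otherwise. A family is *time-orderable* if it can be ordered so that $U_i\succ U_j$ for all $i<j$. This is equivalent to having an acyclic orientation with only good edges, and that orientation is unique. These operations form the suboperad $\mathsf{tP}$. The comparison map $\Phi$ of [BPS] is its inclusion into $\mathcal O$.

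## 3. Moving time-ordered regions into slabs

Earlier proofs extend Cauchy surfaces along embeddings, which is why they need relative compactness. We avoid this step. For $U_1\succ U_2$, consider the zigzag of time-ordered pairs
$$(U_1,U_2)\subseteq(J^+U_1,\,J^-U_2)\supseteq\big(J^+U_1\cap\{t>0\},\,J^-U_2\cap\{t<0\}\big)\subseteq\big(\{t>0\},\{t<0\}\big).$$
Both backward inclusions are Cauchy, whatever $U_1$ and $U_2$ are. The next lemma extends this observation to any number of regions.

Fix a spacetime $N$. Let $P_n$ be the poset of $n$-tuples of regions with $U_a\succ U_b$ for all $a<b$, ordered by componentwise inclusion.

**Lemma 3.1.** *Let $F$ be a functor from regions of $N$ to $\mathcal V$ that inverts Cauchy inclusions. Then*
$$\operatorname*{colim}_{U\in P_n}F(U_1)\otimes\cdots\otimes F(U_n)\longrightarrow F(N)^{\otimes n}$$
*is an equivalence.*

*Proof.* Choose a Cauchy time function $t$ and numbers $\infty=c_0>c_1>\dots>c_n>-\infty$. The slabs $S_a=\{c_a<t<c_{a-1}\}$ are Cauchy in $N$ and form a tuple $S\in P_n$.

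A *move* on a subposet $Q\subseteq P_n$ is a pair of monotone maps $\alpha,\beta:Q\to P_n$ with $U\subseteq\alpha U\supseteq\beta U$, where the second inclusion is componentwise Cauchy. We carry $P_n$ to $\{S\}$ in $2n$ moves.

*First phase.* Let $Q_k$ consist of the tuples with $U_a\subseteq\{t>c_a\}$ for all $a\le k$. Thus $Q_0=P_n$. On $Q_{k-1}$, let $\alpha$ and $\beta$ replace $U_k$ by, respectively,
$$U_k^+=J^+(U_k)\cap\big(J^-(U_k)\cup\{t<c_{k-1}\}\big),\qquad U_k'=U_k^+\cap\{t>c_k\}.$$
Each is the intersection of an open future set and an open past set, hence a region. Both depend monotonically on $U_k$, and $U_k\subseteq U_k^+$.

The new tuples lie in $P_n$. For $b>k$, this follows from $J^+(U_k^+)\subseteq J^+(U_k)$. For $a<k$, the set $J^+(U_a)$ misses $J^-(U_k)$ and lies in $\{t>c_{k-1}\}$, so it misses $U_k^+$.

Suppose an inextendible timelike curve meets $U_k^+$ at a point with $t\le c_k$. It later passes through $J^+(U_k)\cap S_k\subseteq U_k'$. Hence $U_k'\subseteq U_k^+$ is Cauchy. So we have a move, and $\beta$ lands in $Q_k$.

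*Second phase.* Let $Q_k'\subseteq Q_n$ consist of the tuples with $U_b=S_b$ for all $b>k$. Thus $Q_n'=Q_n$ and $Q_0'=\{S\}$. On $Q_k'$, let $\alpha$ replace $U_k$ by the hull of $U_k\cup S_k$, and let $\beta$ replace it by $S_k$.

For $a<k$ we have $U_a\succ U_k\cup S_k$, because $U_a\subseteq\{t>c_{k-1}\}$. For $b>k$ we have $U_k\cup S_k\succ S_b$, because $U_k\cup S_k\subseteq\{t>c_k\}$. The slab $S_k$ is Cauchy in every region containing it. So we have a move, and $\beta$ lands in $Q_{k-1}'$.

*Conclusion.* Composing the moves gives monotone self-maps of $P_n$,
$$\mathrm{id}=g_0\le g_1\ge g_2\le\dots\ge g_{4n}=\mathrm{const}_S,$$
with all backward steps componentwise Cauchy. In particular, $P_n$ is weakly contractible.

Put $E(U)=\bigotimes_aF(U_a)$, and let $\lambda_i:\operatorname{colim}(Eg_i)\to\operatorname{colim}E$ be the canonical map. At a forward step, $\lambda_i$ factors through $\lambda_{i+1}$. At a backward step, they differ by an equivalence of their sources.

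Since $\lambda_0$ has a section, so does $\lambda_{4n}:E(S)\to\operatorname{colim}E$. Its composite with the map in the statement is the equivalence $E(S)\to F(N)^{\otimes n}$. Hence $\lambda_{4n}$ also has a retraction, and both maps are equivalences. ∎

## 4. Proof of Theorem A

**Proposition 4.1.** *If a $\mathsf{tP}$-algebra $F$ inverts $W$, the unit $F\to\Phi^*\Phi_!F$ is an equivalence.*

*Proof.* Fix a colour $N$.

**Step 1: the indexing category.** Replacing embeddings by their images identifies the category in (1) with the following category $\mathcal H$.

- An object $h$ is a finite family $(U_i)_{i\in I}$ of regions of $N$ with an acyclic orientation of its graph.
- A morphism $h\to h'$ is a map $f:I\to I'$ with $U_i\subseteq U'_{f(i)}$. For each edge $i\to j$ we require either that $f(i)\to f(j)$, or that $f(i)=f(j)$ and the edge is good.

Let $\mathcal T\subseteq\mathcal H$ be the full subcategory of objects with only good edges. The one-term family $(N)$ is terminal in $\mathcal T$. If $N$ is empty, then $\mathcal T=\mathcal H$ and we are done. Assume $N\ne\emptyset$.

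Extend $F^\otimes:\mathcal H\to\mathcal V$ to a colimit-preserving functor $G$ on presheaves of spaces on $\mathcal H$. Thus $G(Y)$ is the colimit of $F^\otimes$ over the category of elements of $Y$, and $G(*)=\Phi_!F(N)$.

For $n\geq1$, an *$n$-layering* of $h$ is a map $\ell:I\to\underline n=\{1,\dots,n\}$ such that $\ell(i)\le\ell(j)$ for every edge $i\to j$, with strict inequality for bad edges. Let $Y_n(h)$ be the set of $n$-layerings.

The presheaf $Y_n$ is represented by the family $(N,\dots,N)$ in its standard order. Hence $G(Y_n)=F(N)^{\otimes n}$. The set $Y_1(h)$ is a point for $h\in\mathcal T$ and is empty otherwise. We must show that $G$ inverts $Y_1\to *$.

**Step 2: applying the geometry.** For a nondecreasing map $\varphi:\underline n\to\underline r$, define
$$Y_\varphi(h)=\{\ell\in Y_n(h):\varphi\ell\in Y_r(h)\}.$$
We claim that $G$ inverts $Y_\varphi\subseteq Y_n$.

Splitting a family into its layers identifies the category of elements of $Y_n$ with $\mathcal T^n$. Let $|h_a|$ be the union of the regions in the layer $h_a$. The elements of $Y_\varphi$ form the full subcategory defined by
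$$|h_a|\succ|h_b|\quad\text{whenever }a<b\text{ and }\varphi(a)=\varphi(b).$$
Within it, the tuples of one-term families form the poset $\prod_{c=1}^rP_{|\varphi^{-1}(c)|}$.

The inclusion of this poset has a left adjoint, which sends each $h_a$ to the hull of $|h_a|$. The inclusion is therefore cofinal. Thus $G(Y_\varphi)\to G(Y_n)$ is a tensor product of maps from Lemma 3.1, which proves the claim.

For $r=1$ we have $Y_\varphi=Y_1\times Y_n$. For every $\varphi$ we have
$$Y_1\times Y_\varphi=Y_1\times Y_n\subseteq Y_\varphi\subseteq Y_n.$$
By two-out-of-three,
$$G\text{ inverts }Y_1\times Y_\varphi\to Y_\varphi\quad\text{for every }\varphi.\tag{2}$$

**Step 3: layerings form a contractible category.** Let $L(h)$ have as objects the pairs $(n,\ell)$ with $\ell\in Y_n(h)$. A morphism $\ell\to\ell'$ is a nondecreasing map $\varphi$ with $\varphi\ell=\ell'$. We claim that $L(h)$ is weakly contractible.

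If $I=\emptyset$, it has a terminal object. Otherwise, image factorization gives a deformation retraction onto the finite poset $L_0$ of surjective layerings. Consider
$$C=\{x\in\mathbb R^I: x_i\le x_j\text{ for each edge }i\to j,\text{ strictly if it is bad}\}.$$
This set is convex, and it is nonempty by acyclicity. Ranking the distinct coordinate values defines a map $p:C\to L_0$. For $\ell\in L_0$,
$$p^{-1}\{\ell':\ell'\to\ell\}=\{x\in C:x_i<x_j\text{ whenever }\ell(i)<\ell(j)\}.$$
This set is open in $C$, is convex, and contains $\ell$.

McCord's theorem [McC] says that if a map from a space to a finite poset has open, contractible preimages of principal down-sets, then the space is weakly equivalent to the nerve of the poset. This proves the claim.

**Step 4: resolving the terminal presheaf.** The category $L(h)$ is contravariantly functorial in $h$. A $k$-simplex of its nerve consists of a chain
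$$\sigma=(\underline{n_0}\to\dots\to\underline{n_k})$$
and an element of $Y_{n_0}(h)$ whose successive images are all layerings. It suffices that the last image be a layering: if the ends of a bad edge are distinct at the last stage, they are distinct at every stage.

Writing $\varphi_\sigma$ for the composite of the chain, the presheaf of $k$-simplices is therefore
$$\mathrm N_kL=\coprod_\sigma Y_{\varphi_\sigma}.$$
By (2), $G$ inverts $Y_1\times \mathrm N_kL\to \mathrm N_kL$ for all $k$. It therefore inverts the geometric realization of these maps. By Step 3, that realization is $Y_1\to *$. ∎

*Proof of Theorem A.* First let $\mathcal V$ be presentably symmetric monoidal. The two operads have the same colours and the same unary operations. By Proposition 4.1, the adjunction $\Phi_!\dashv\Phi^*$ restricts to time-slice algebras and has invertible unit there. Since $\Phi^*$ is conservative, the triangle identity shows that the counit is invertible too.

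Now let $\mathcal Q$ be any ∞-operad, which we may take to be small by enlarging the universe. It embeds fully faithfully in the presheaves on $\mathrm{Env}(\mathcal Q)$ with Day convolution [HA, §§2.2.4, 4.8.1]. The equivalence for that target preserves values on colours, so it restricts to algebras in $\mathcal Q$. This proves the assertion for every $\mathcal V$. The assertion about localizations follows by Yoneda. ∎

Some authors exclude the empty spacetime. The proof is then unchanged, provided the one-term family $(\emptyset)$ is read as the empty family and $F(\emptyset)$ as the monoidal unit.

**Corollary 4.2.**

1. *Over a field of characteristic zero, every time-slice tPFA of cochain complexes is quasi-isomorphic to the tPFA of a functor to dg algebras satisfying strict Einstein causality.*
2. *On a fixed spacetime, $\mathsf{tP}[W^{-1}]$ is an ordinary operad. It is the full suboperad of $\mathcal O$ on the regions equal to their Cauchy development.*

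*Proof.* Part 1 follows because algebras over these operads in the derived ∞-category can be rectified in characteristic zero [Hin].

For part 2, we use the reflective localization of [BCS]. Cauchy development $U\mapsto D(U)$ is monotone and idempotent, and it preserves and reflects causal disjointness. It thus retracts $\mathcal O$ onto the stated suboperad. It sends $W$ to identities, and the natural inclusions $U\subseteq D(U)$ lie in $W$. So it is the localization of $\mathcal O$ at $W$, and Theorem A applies. ∎

## 5. The relatively compact variant is false

Let $\mathsf{tP}^{\rm rc}\subseteq\mathcal O^{\rm rc}$ be the suboperads in which every embedding is Cauchy or has relatively compact image.

**Proposition 5.1.** *For $m\ge2$, there is a time-slice $\mathsf{tP}^{\rm rc}$-algebra in vector spaces that does not come from an $\mathcal O^{\rm rc}$-algebra, even on Minkowski spacetime.*

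*Proof.* Put $\epsilon(f)=1$ if $f$ is Cauchy, and $\epsilon(f)=0$ otherwise. Then $\epsilon(fg)=\epsilon(f)\epsilon(g)$.

For a time-orderable pair, put $c(f,f')=1$ if the two images have noncompact Cauchy surfaces and are met by the same inextendible timelike curves. Otherwise put $c(f,f')=0$. We claim that, in $\mathsf{tP}^{\rm rc}$,
$$c(hf,hf')=c(f,f'),\qquad c(fg,f'g')=c(f,f')\,\epsilon(g)\epsilon(g').\tag{3}$$
The first identity is clear. So is the second when $g$ and $g'$ are both Cauchy.

Suppose that $g$ is not Cauchy. Then $U=\operatorname{im}(fg)$ is relatively compact in $V=\operatorname{im}f$, and $V$ is disjoint from $U'=\operatorname{im}(f'g')$. Assume $c(fg,f'g')=1$. A Cauchy surface $\Sigma$ of $U$ is noncompact, so there is a point $p\in\overline\Sigma\setminus\Sigma$ in $V$.

Since $\overline\Sigma$ is achronal, an inextendible timelike curve through $p$ misses $\Sigma$. Hence it misses $U$, and therefore $U'$. Perturb it near $p$, inside $V$, so that it passes through a point of $\Sigma$. The new curve meets $U$ but not $U'$. This contradiction proves (3).

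Let every $F(M)$ have basis $1,x,y$, of weights $0,1,2$. An operation acts on a tensor of basis vectors by discarding the inputs labelled $1$ and then applying these rules:

- No remaining input gives $1$.
- A single $x$ at $f$ gives $\epsilon(f)x$, and a single $y$ gives $y$.
- Two $x$'s at $f,f'$ give $c(f,f')y$.
- Anything else gives $0$.

These maps preserve weight. The only nontrivial composition laws concern two $x$'s, in one block or in two blocks, and they are exactly (3). So $F$ is a time-slice algebra.

Suppose $F=\Phi^*A$, and let $U$ be a bounded diamond in Minkowski spacetime $M$. The operation given by the future and past halves of $U$ shows that $x^2=y$ in $A(U)$. But the algebra homomorphism $A(U)\to A(M)$ kills $x$ and does not kill $y$. This is impossible. ∎

Taking $H^0$ shows that $F$ does not come from a cochain-valued AQFT up to quasi-isomorphism either. So the equivalence sought in [BCGS, Open Problem 5.6] fails for these operads. The example also contradicts the 1-categorical equivalence over $\mathbf{Loc}^{\rm rc}$ stated there.

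The obstruction is geometric. When a Cauchy surface of $U$ is extended to $M$, the halves of $U$ are neither Cauchy nor relatively compact in the halves of $M$. The theorem of [BPS] is unaffected.

## 6. Proof of Theorem B

Let $\mathcal D_X$ be the operad of open subsets of $X$. It has one operation $(U_i)\to V$ whenever the $U_i$ are pairwise disjoint subsets of $V$.

A sieve $\mathcal S$ of open subsets of $V$ is *Weiss* if every finite subset of $V$, including the empty one, lies in a member. A functor $F$ is a *Weiss cosheaf* if $\operatorname{colim}_{\mathcal S}F\simeq F(V)$ for all such $V$ and $\mathcal S$.

A *factorization algebra* is a $\mathcal D_X$-algebra that is a Weiss cosheaf and is *multiplicative*: the maps $\bigotimes_iF(U_i)\to F(\bigsqcup_iU_i)$ are equivalences for all finite disjoint families.

Let $R(U)$ be the set of finite subsets of $U$. Topologize $R=R(X)$ by the basis $\{R(U)\}$. This basis is closed under finite intersections, so Weiss sheaves on $X$ are the same as sheaves on $R$. Weiss cosheaves are then colimit-preserving functors on $\mathrm{Shv}(R)$.

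### The Weiss topology has enough points

**Proposition 6.1.** *A map of sheaves of spaces on $R$ that is an equivalence on all stalks is an equivalence.*

*Proof.* It suffices to show, for every $X$, that a sheaf $E$ with contractible stalks has a global section. Applying this to the fibres of $E\to E^{S^k}$ shows that $E(R)$ is contractible. Applying that conclusion to the fibres of the given map, over each $R(U)$, proves the proposition.

**Step 1: Mayer–Vietoris.** Choose a proper metric on $X$. Let $\mathcal K(U)$ be the set of compact subsets of $U$. Give $\mathcal K(X)$ the Hausdorff-metric topology, with the empty subset isolated.

Call a union of sets $\mathcal K(U)$ *upper open*. Such a set $O$ is open, and we write $E(O)=E(O\cap R)$. Call $Z\subseteq\mathcal K(X)$ *admissible* if it is compact and contains all compact subsets of its members. Put
$$E[Z]=\operatorname*{colim}_{O\supseteq Z\text{ upper open}}E(O).$$

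Let $Z^\varepsilon$ consist of the compact sets contained in the open $\varepsilon$-neighbourhood of some member of $Z$. Define $Z_\varepsilon$ likewise, using closed neighbourhoods. Then $Z^\varepsilon$ is upper open, $Z_\varepsilon$ is admissible, and
$$Z\subseteq Z^\varepsilon\subseteq Z_\varepsilon,\qquad\bigcap_{\varepsilon>0} Z_\varepsilon=Z.$$
By compactness, every open neighbourhood of $Z\cap Z'$ contains $Z_\varepsilon\cap Z'_\varepsilon$ for small $\varepsilon$. Apply the sheaf condition to $Z^\varepsilon\cup Z'^\varepsilon$ and take the filtered colimit as $\varepsilon\to0$. This gives
$$E[Z\cup Z']\simeq E[Z]\times_{E[Z\cap Z']}E[Z'].\tag{4}$$

**Step 2: bounded cardinality.** We show that $E[Z]\simeq *$ if $Z$ is admissible and its members have at most $n$ points. We use induction on $n$, starting with $n=-1$ and $Z=\emptyset$.

Let $Z'\subseteq Z$ consist of the members with fewer than $n$ points. For closed $C\subseteq Z$, the set $C\cup Z'$ is admissible. Put $E'(C)=E[C\cup Z']$.

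We have $E'(\emptyset)\simeq *$ by induction, and $E'$ satisfies Mayer–Vietoris by (4). Also, $E'(C)$ is the colimit of the values of $E'$ on compact neighbourhoods of $C$ in $Z$. By [HTT, 7.3.4.9], a functor with these three properties defines a sheaf on the compact metric space $Z$. Its global sections are $E[Z]$ and its stalks are the spaces $E'(\{S\})$.

Let $Z_S$ be the set of subsets of $S$. Then $E[Z_S]$ is the stalk of $E$ at $S$, so it is contractible. By (4) and induction, $E'(\{S\})=E[Z_S\cup Z']$ is contractible.

The space $Z$ is covered by countably many compact sets, each homeomorphic to a product of at most $n$ compact subsets of $X$. By the countable sum theorem it has finite covering dimension. On such a space, stalks detect equivalences of sheaves [HTT, 7.2.3.6 and 7.2.1.17]. Hence $E[Z]\simeq *$.

**Step 3: exhaustion.** Choose a compact exhaustion $K_n$ of $X$. Let $Z_n$ consist of the subsets of $K_n$ with at most $n$ points. We construct admissible sets $A_n$ and sections $s_n\in E[A_n]$, starting from $A_0=\emptyset$.

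By (4) and Step 2, $E[A_n\cup Z_n]\simeq E[A_n]$. So $s_n$ extends to an upper open neighbourhood of $A_n\cup Z_n$. Choose $\varepsilon$ such that $A_{n+1}=(A_n\cup Z_n)_\varepsilon$ lies in that neighbourhood. The extension then defines $s_{n+1}$.

The upper open sets $O_n=(A_n\cup Z_n)^\varepsilon\subseteq A_{n+1}$ increase and cover $R$. They carry sections that are compatible up to homotopy. Choosing these homotopies gives a point of $\lim_nE(O_n)=E(R)$. ∎

**Corollary 6.2.** *Let $F$ be a Weiss cosheaf and $u:\mathcal E\to\mathrm{Open}(V)$ a functor from a small category. Suppose that, for every finite $S\subseteq V$, the full subcategory $\mathcal E_S=\{e:S\subseteq u(e)\}$ is weakly contractible. Then $\operatorname{colim}Fu\simeq F(V)$.*

*Proof.* The stalk at $S$ of the map of sheaves $\operatorname{colim}_eR(u(e))\to R(V)$ is $|\mathcal E_S|\to *$. ∎

### Tensor products

**Proposition 6.3.** *Let $\mathcal V$ be compactly generated, and let $A,B$ be Weiss cosheaves on $X,X'$. Then $U\sqcup U'\mapsto A(U)\otimes B(U')$ is a Weiss cosheaf on $X\sqcup X'$.*

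*Proof.* It suffices to treat a Weiss sieve $\mathcal S$ on all of $X\sqcup X'$. Define a $\mathcal V$-valued presheaf on $X$ by
$$H(U)=\operatorname*{colim}_{U':\ U\sqcup U'\in\mathcal S}B(U').$$
It maps to the constant presheaf $B(X')$. For finite $S\subseteq X$, the stalk $\operatorname{colim}_{U\supseteq S}H(U)$ is the colimit of $B$ over the directed union of the indexing sieves. That union is a Weiss sieve on $X'$. So $H\to B(X')$ is an equivalence on stalks.

Stalks detect equivalences in $\mathrm{Shv}(R;\mathcal V)=\mathrm{Shv}(R)\otimes\mathcal V$. To see this, apply $\mathrm{Map}(v,-)$ for compact $v$ and use Proposition 6.1. Hence $H\to B(X')$ becomes an equivalence after sheafification.

The coend functor $H\mapsto\int^UA(U)\otimes H(U)$ factors through sheafification, because $A$ is a Weiss cosheaf. It sends our map to
$$\operatorname*{colim}_{U\sqcup U'\in\mathcal S}A(U)\otimes B(U')\to A(X)\otimes B(X'),$$
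which is therefore an equivalence. ∎

Applying Corollary 6.2 to $U\mapsto U\sqcup U$ shows that pointwise tensor products of Weiss cosheaves are also Weiss cosheaves.

### Gluing

The remaining reduction follows [KSW]. Proposition 6.3 supplies the step for which they need constructibility.

Let $\mathcal U$ be the sieve generated by an open cover, and let $j:\mathcal D_{\mathcal U}\subseteq\mathcal D_X$ be the full suboperad on it. Then
$$\mathrm{Alg}_{\mathcal D_{\mathcal U}}(\mathcal V)\simeq\lim_{U\in\mathcal U}\mathrm{Alg}_{\mathcal D_U}(\mathcal V).\tag{5}$$
Indeed, a tree of operations in $\mathcal D_{\mathcal U}$ lies in $\mathcal D_U$ exactly when its root colour is contained in $U$. The poset of such $U$ has a least element. So the dendroidal nerve of $\mathcal D_{\mathcal U}$ is the levelwise homotopy colimit of those of the $\mathcal D_U$. This nerve is fully faithful on ∞-operads (see [ACP, §1]), which gives (5).

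Let $F$ be a $\mathcal D_{\mathcal U}$-algebra that is a factorization algebra on each member of $\mathcal U$. We show that its extension $\tilde F=j_!F$ is a factorization algebra. By (1), $\tilde F(V)$ is the colimit of $F^\otimes$ over the category $\mathcal E_V$ of finite disjoint families of members of $\mathcal U$ inside $V$.

*Multiplicativity.* The value $\tilde F(\emptyset)=F(\emptyset)$ is the unit. For $V=V_1\sqcup V_2$, concatenation $l:\mathcal E_{V_1}\times\mathcal E_{V_2}\to\mathcal E_V$ has a right adjoint $r$, given by intersecting with $V_1$ and $V_2$. Consider
$$\operatorname{colim}F^\otimes lr\to\operatorname{colim}F^\otimes l\to\operatorname{colim}F^\otimes.$$
The first map is an equivalence because $r$ is cofinal. The composite is an equivalence because $F$ is multiplicative, so that $F^\otimes$ inverts the counit. Hence the second map, $\tilde F(V_1)\otimes\tilde F(V_2)\to\tilde F(V)$, is an equivalence.

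*Weiss descent.* Let $\mathcal U^\sqcup$ be the sieve of finite disjoint unions of members of $\mathcal U$. By Proposition 6.3, $\tilde F$ is a Weiss cosheaf on each member of $\mathcal U^\sqcup$. By (1), $\tilde F$ is left Kan extended from $\mathcal U^\sqcup$. For a Weiss sieve $\mathcal S$ on $V$, these facts give
$$\operatorname*{colim}_{\mathcal S}\tilde F\simeq\operatorname*{colim}_{\mathcal S\cap\mathcal U^\sqcup}\tilde F\simeq\operatorname*{colim}_{U\in\mathcal U^\sqcup,\ U\subseteq V}\tilde F(U)\simeq\tilde F(V).$$

Conversely, let $F$ be a factorization algebra on $X$. The counit $j_!j^*F\to F$ is a map of factorization algebras and is an equivalence on $\mathcal U$. By multiplicativity it is an equivalence on $\mathcal U^\sqcup$. Since $\mathcal U^\sqcup$ is a Weiss sieve, it is an equivalence everywhere. This proves the sheaf property.

### Failure for general targets

Take $X=(0,1)\sqcup(0,1)$, and write its open sets as pairs $(U_1,U_2)$. Let $\mathcal V$ be the complete lattice of sieves that are closed under Weiss covers in each variable separately.

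The product of two such sieves is the one generated by unions of their members. It distributes over joins, because taking the union with a fixed open set preserves Weiss covers. So $\mathcal V$ is presentably symmetric monoidal.

Let $F$ send each open set to its principal sieve. This algebra is multiplicative and is a factorization algebra on each component. By multiplicativity, it is the only possible gluing of these two restrictions.

Let $\mathcal S$ consist of the pairs for which either one entry is empty or, for some $n\ge1$, each entry is covered by $n$ closed intervals of length $4^{-n}$. This is a Weiss sieve on $X$, and $X\notin\mathcal S$.

We check that $\mathcal S\in\mathcal V$. Suppose $(U_1,U_2)\notin\mathcal S$. Since $U_2$ has positive measure, only finitely many $n$ work for $U_2$, and none of them works for $U_1$. For each such $n$, compactness of the space of interval centres gives a finite subset of $U_1$ for which it fails. So one nonempty finite subset of $U_1$ fails for all of them. Every Weiss cover of $U_1$ therefore has a member $U'$ with $(U',U_2)\notin\mathcal S$. The other variable is symmetric.

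It follows that $\operatorname{colim}_{\mathcal S}F=\mathcal S\ne F(X)$, so no gluing exists. This completes the proof of Theorem B. ∎

## 7. Proof of Theorem C

Let $\mathcal U$ be the sieve of regions generated by a cover of $M$ by regions. Consider the full inclusions $j:\mathcal O_{\mathcal U}\to\mathcal O_M$ and $j':\mathsf{tP}_{\mathcal U}\to\mathsf{tP}_M$.

The proof of (5) identifies $\mathcal O_{\mathcal U}$-algebras with descent data for AQFTs. So $j^*$ takes a theory to its descent datum, and its left adjoint $j_!$ is the Lorentzian, ∞-categorical form of the gluing functor of [AB]. Part 2 asserts that $j_!j^*A\to A$ is an equivalence.

### Parts 1 and 2

Let $F$ be a factorization algebra on $M$, and let $i:\mathsf{tP}_M\to\mathcal D_M$ be the inclusion. We claim that the counits
$$i_!i^*F\to F,\qquad j'_!j'^*i^*F\to i^*F\tag{6}$$
are equivalences.

In both cases, (1) and multiplicativity express the value at $V$ as $\operatorname{colim}_{\mathcal E}Fu$. Here $\mathcal E$ is a category of disjoint families of regions in $V$, and $u$ takes their union.

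Let $S\subseteq V$ be finite. Any family of sufficiently small regions around the points of $S$ is time-orderable: order the points by nonincreasing time and use that the causal relation is closed. Given finitely many objects of $\mathcal E_S$, a small enough family of this kind maps to each of them, and does so uniquely. So $\mathcal E_S$ is cofiltered, and Corollary 6.2 proves the claim.

The first equivalence in (6) shows that $i^*$ is fully faithful on factorization algebras. Together with Theorem A, this proves part 1.

Suppose $A$ is factorizing, with $\Phi^*A\simeq i^*F$. Theorem A and (6) give
$$A\simeq\Phi_!i^*F\simeq\Phi_!j'_!j'^*i^*F\simeq j_!\Phi_!j'^*i^*F.$$
Thus $A$ lies in the image of the fully faithful functor $j_!$, so its counit is an equivalence. This proves part 2.

### Part 3

The equivalence in part 1 commutes with restriction. By Theorem B, it remains to show that the time-slice axiom is local.

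**Lemma 7.1.** *If a factorization algebra $F$ inverts the Cauchy inclusions between members of $\mathcal U$, it inverts all Cauchy inclusions of regions.*

*Proof.* Let $U\subseteq V$ be Cauchy. Factoring through $J_V^+(U)$ and using time reversal, we may assume that $U$ is a past set in $V$. We work inside $V$.

Weiss cosheaves preserve directed unions. By Zorn's lemma there is a maximal open past set $P\supseteq U$ for which $F(U)\to F(P)$ is an equivalence. Suppose $P\ne V$.

Each set $K_q=J^-(q)\setminus P$ is compact, since $P$ contains a Cauchy surface. Minimizing a time function on a nonempty $K_q$ gives a point $p$ with $K_p=\{p\}$. Choose $N\in\mathcal U$ with $p\in N\subseteq V$.

As $q$ decreases to $p$ along a timelike curve, the compact sets $K_q$ decrease to $\{p\}$. So we can fix $q\in I^+(p)$ with $K_q\subseteq N$. Then $P'=P\cup I^-(q)$ is an open past set strictly larger than $P$.

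Consider the open sets $O=B\sqcup\Omega\subseteq P'$ in which $\Omega$ is open and $B\subseteq N$ is a region containing $P'\setminus P$. They are closed under intersection.

Every finite $S\subseteq P'$ lies in such a set. Indeed, choose an open neighbourhood $\Omega$ of $S\cap P$ with compact closure in $P$, and put
$$B=(N\cap I^-(q))\setminus J^-(\overline\Omega).$$

For each $O$, the inclusion $B\cap P\subseteq B$ is Cauchy. An inextendible timelike curve meeting $B\setminus P$ has a first point outside $P$. That point lies in $P'\setminus P\subseteq B$, so slightly earlier points lie in $B\cap P$.

Since $B\in\mathcal U$ and $\Omega\subseteq P$, multiplicativity gives $F(O\cap P)\simeq F(O)$. Taking colimits over $O$ and applying Corollary 6.2 gives $F(P)\simeq F(P')$. This contradicts maximality. ∎

This completes the proof of Theorem C.

### Free gauge theories

For a free BV theory as in [BMS], let $\mathcal L(U)$ be its complex of compactly supported linear observables. Its quantization
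$$F(U)=\big(\mathrm{Sym}\,\mathcal L(U),\ Q+\mathrm i\hbar\Delta\big)$$
is defined on all open sets. It is multiplicative, because the BV pairing vanishes on disjoint supports.

Partitions of unity show that $\mathcal L$ is a homotopy cosheaf. By the consequence of Proposition 6.3 noted above, each $\mathcal L^{\otimes n}$ is a Weiss cosheaf, and so is its retract $\mathrm{Sym}^n\mathcal L$. The filtration by polynomial degree then shows, as in [CG], that $F$ is a factorization algebra.

By [BMS], the tPFA of $F$ satisfies the time-slice axiom and is isomorphic to the tPFA of the Moyal–Weyl AQFT. That AQFT is therefore factorizing. In particular, Maxwell theory and linear Chern–Simons theory are recovered, up to quasi-isomorphism, by derived gluing from every cover by regions.
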